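\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\Ls}{\mathscr{L}_s(H)}
\newcommand{\ls}{\lambda^\ast}

\begin{document}

\title{Contraction, connectedness and bifurcations\\ for potential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of G.~Lu's extension of the Rabinowitz
bifurcation theorem to potential operators that are only G\^ateaux
differentiable. The contraction principle reduces the problem to finite
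dimensions, where the solutions are found from the connectedness of a ball.
No splitting theorem, homology, degree or minimax theorem is used.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Consider $C^1$ functionals $\cL$ and $\hL$ on an open neighborhood $U$ of the
origin in a real Hilbert space $H$, both having $0$ as a critical point.
Put $\cL_\lambda=\cL-\lambda\hL$. The equation
\begin{equation}\label{e:main}
\nabla\cL_\lambda(u)=0
\end{equation}
is solved by $u=0$ for every real $\lambda$. One calls $(\ls,0)$ a
\emph{bifurcation point} if it is a limit of solutions $(\lambda,u)$ with
$u\ne0$.

The variational study of such points goes back to Krasnosel'skii \cite{Kra}.
For $\cL\in C^2$ and $\hL(u)=\frac12\|u\|^2$, Rabinowitz \cite{Rab} showed that
at an isolated eigenvalue $\ls$ of $\cL''(0)$ of finite multiplicity there are
small nonzero solutions at $\ls$ itself, or one on each side of $\ls$, or two
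on one side. Chang gave a proof by Morse theory (see \cite{Ch}). Lipschitz
gradients were treated by McLeod and Turner \cite{McTu} and by Ioffe and
Schwartzman \cite{IoSch}, under restrictions on the Lipschitz constant of the
nonlinear part. See also Canino \cite{Can} and Corvellec and Hantoute
\cite{CorH}.

With quasi-linear elliptic systems in view, Lu \cite[Theorem~4.2]{Lu3} obtained
the same alternative when $\cL''$ exists only in the G\^ateaux sense and is
only strongly continuous at $0$. His proof rests on a parameterized
Morse--Palais lemma, splitting theorem and shifting theorem from \cite{Lu2},
on the description of local extrema by critical groups, and on the
finite-dimensional bifurcation theorem of \cite{IoSch,Can}. His later note
\cite{Lu4} sharpens the last ingredient by means of \cite{CorH}, the Morse
relations and the mountain pass lemma. Our aim is to prove Lu's theorem at full
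strength (Theorem~\ref{th:main} below) without any of these results. We use
only basic Hilbert space theory, the contraction principle, and the flow of a
Lipschitz vector field in $\R^n$.

({\bf Notation}. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product
and norm of $H$, and $\Ls$ for the bounded self-adjoint operators. The
\emph{Morse index} $\mu(S)$ of $S\in\Ls$ is the supremum of the dimensions of
subspaces on which the form $(Sh,h)$ is negative definite. The \emph{nullity}
is $\nu(S)=\dim\ker S$. Operators $B_k$ converge \emph{strongly} to $B$ if
$B_kh\to Bh$ for each $h$. Weak convergence of vectors is denoted by
$\rightharpoonup$.)

Fix $\ls\in\R$. We work under three assumptions.

\begin{hypothesis}\label{hyp:1}
At each $u\in U$ the map $\nabla\cL$ has a G\^ateaux derivative
$\cL''(u)=P(u)+Q(u)$, where $P(u)\in\Ls$ is positive definite and $Q(u)\in\Ls$
is compact. Whenever $u_k\to0$ in $U$,
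\begin{description}
\item[(a)] $P(u_k)\to P(0)$ strongly and $Q(u_k)\to Q(0)$ in norm;
\item[(b)] there is $C_0>0$ with $(P(u_k)h,h)\ge C_0\|h\|^2$ for all $h\in H$
and all large $k$.
\end{description}
\end{hypothesis}

\begin{hypothesis}\label{hyp:2}
At each $u\in U$ the map $\nabla\hL$ has a G\^ateaux derivative
$\hL''(u)\in\Ls$, and $\hL''(u)\to\hL''(0)$ in norm as $u\to0$. The operator
$\ls\hL''(0)$ is compact.
\end{hypothesis}

Write $A_\lambda=\nabla\cL_\lambda$, $B_\lambda(u)=\cL''(u)-\lambda\hL''(u)$,
$S_\lambda=B_\lambda(0)$ and $T=S_{\ls}$.

\begin{hypothesis}\label{hyp:3}
We have $\nu(T)>0$. For $\lambda\ne\ls$ close to $\ls$ the operator $S_\lambda$
is injective, and $\mu(S_\lambda)$ equals $\mu(T)$ on one side of $\ls$ and
$\mu(T)+\nu(T)$ on the other.
\end{hypothesis}

These are the assumptions of \cite[Theorem~4.2]{Lu3}, including its special
provision for $\ls=0$. The one difference is that for $\ls\ne0$ we require
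$\hL''(u)$ to be compact only at $u=0$.

Let us describe the ideas of the proof and their origins.

First, the contraction principle applies, although $\cL''(u)-\cL''(0)$ need not
be small in norm. (In \cite[\S2.1]{Lu2} it was regarded as unavailable.) The
uniform boundedness principle makes $A_\lambda$ Lipschitz near $0$. If $J$ is
the sign of $T$, then $JA_\lambda$ is strongly monotone in the directions
orthogonal to $\ker T$, so a short step along $-JA_\lambda$ is a contraction.
The use of $J$ is familiar from Amann's saddle point reduction \cite{Am}, and
the iteration is Zarantonello's \cite{Za}. The monotonicity estimate is a
condensed form of Lu's inequalities \cite[Lemmas~3.3, 3.4]{Lu1}; we prove it
anew, by weak convergence as he does.

Second, one application of the mean value theorem gives the sign of the radial
derivative of the reduced functional. This shows that $0$ is a minimizer on one
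side of $\ls$ and a maximizer on the other, and it replaces all the Morse
theory in the original proof.

Third, the reduced gradient is Lipschitz and so has a flow. The points that
flow into the well around a local minimizer, and those that flow below its
level, form disjoint open sets. Any remaining point leads to a new critical
point. This device comes from the method of invariant sets of descending flow
\cite{LiuSun,SunHu}. Here a single use of it handles both the two-sided and the
one-sided alternative. The division into cases is that of \cite{Rab}.

\textsf{Outline of the paper.} Section~\ref{sec:pre} contains two lemmas on
linear operators. Section~\ref{sec:rab} proves the finite-dimensional result
and the main theorem. Section~\ref{sec:banach} is a supplement which carries
the argument over to the Banach space settings of
\cite[Theorems~4.6 and 6.1]{Lu3}. We do not treat the equivariant results of
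\cite{Lu3}.

\section{Preliminary lemmas}\label{sec:pre}

Let $H^-$, $H^0$ and $H^+$ be the spectral subspaces of $T$ belonging to
$(-\infty,0)$, $\{0\}$ and $(0,\infty)$. Let $J\in\Ls$ act on them as $-1$, $0$
and $1$, respectively, and put $W=H^-\oplus H^+=(H^0)^\perp$. Thus $J$ has
kernel $H^0=\ker T$ and range $W$, and
\begin{equation}\label{e:absT}
(Tw,Jw)=(|T|w,w)>0\qquad\text{for } w\in W\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:est}
Under Hypotheses~\ref{hyp:1} and \ref{hyp:2}, the space $H^-\oplus H^0$ has
finite dimension. Moreover, there are $\delta>0$ and $M>c>0$ such that for
$|\lambda-\ls|\le\delta$ and $\|u\|\le2\delta$ we have $u\in U$ and
\begin{equation}\label{e:est}
\|B_\lambda(u)\|\le M,\qquad
(B_\lambda(u)w,Jw)\ge c\|w\|^2\quad\text{for all } w\in W.
\end{equation}
\end{lemma}

\begin{proof}
Take any sequence $(\lambda_k,u_k)\to(\ls,0)$ and put $B_k=B_{\lambda_k}(u_k)$.
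Then $B_k\to T$ strongly, so $\sup_k\|B_k\|<\infty$ by the uniform boundedness
principle. As the sequence is arbitrary, $\|B_\lambda(u)\|$ is bounded near
$(\ls,0)$.

Next, $B_k-P(u_k)$ converges in norm to the compact operator
$Q(0)-\ls\hL''(0)$. Hence Hypothesis~\ref{hyp:1}(b) gives
\begin{equation}\label{e:weak}
(B_kv_k,v_k)\ge C_0\|v_k\|^2+o(1)\qquad\text{whenever } v_k\rightharpoonup0.
\end{equation}
For the constant sequence $B_k=T$, this excludes an infinite orthonormal
sequence in $H^-\oplus H^0$. So this space has finite dimension, and
$\mathrm{id}-J$ has finite rank.

Suppose that the second inequality in \eqref{e:est} fails for all $c$ and
$\delta$. Then there are $B_k$ as above and unit vectors $w_k\in W$ with
$(B_kw_k,Jw_k)<1/k$. Along a subsequence, $w_k=w+v_k$ with $w\in W$ and
$v_k\rightharpoonup0$. Then $Jv_k-v_k\to0$, and \eqref{e:weak} yields
\begin{align*}
\frac1k>(B_kw_k,Jw_k)&=(B_kw,Jw_k)+(v_k,B_kJw)+(B_kv_k,Jv_k)\\
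&\ge(Tw,Jw)+C_0\|v_k\|^2+o(1).
\end{align*}
By \eqref{e:absT} we get $w=0$ and $v_k\to0$, contrary to $\|w_k\|=1$.
\end{proof}

The next lemma is the usual inertia formula for a Schur complement. It holds
for any $T\in\Ls$ with $\dim(H^-\oplus H^0)<\infty$.

\begin{lemma}\label{lem:index}
Let $S\in\Ls$ be injective, and let $(Sw,Jw)\ge c\|w\|^2$ on $W$ for some
$c>0$. For each $z\in H^0$ there is a unique $\tilde z\in z+W$ with
$S\tilde z\in H^0$, and $z\mapsto\tilde z$ is linear. The quadratic form
$q(z)=(S\tilde z,\tilde z)$ on $H^0$ is nondegenerate and has index
$\mu(S)-\mu(T)$.
\end{lemma}

\begin{proof}
By the Lax--Milgram lemma, $JS|_W:W\to W$ is invertible. The condition
$S\tilde z\in H^0$ means $JS\tilde z=0$, so
$\tilde z=z-(JS|_W)^{-1}JSz$.

Put $E=\{\tilde z\mid z\in H^0\}$. Then $H=E\oplus W$, and the summands are
orthogonal for the form $(S\cdot,\cdot)$. Since $S$ is injective, this form is
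nondegenerate on $E$. Split $E=E^-\oplus E^+$ into a negative and a positive
subspace. By assumption the form is negative on $H^-$ and positive on $H^+$.
It is therefore negative on $E^-\oplus H^-$ and positive on the complementary
subspace $E^+\oplus H^+$. Thus $\mu(S)=\dim E^-+\mu(T)$.
\end{proof}

\section{The bifurcation theorem of Rabinowitz type}\label{sec:rab}

We begin in finite dimensions. The following conclusions are essentially known
\cite{Rab,IoSch,Can,CorH}; our point is the proof.

\begin{proposition}\label{prop:finite}
Let $O$ be an open neighborhood of $0$ in $\R^n$, $n\ge1$. For $\lambda$ near
$\ls$ let $f_\lambda\in C^1(O,\R)$ have a locally Lipschitz gradient, and let
$\nabla f_\lambda(z)$ be continuous in $(\lambda,z)$. Suppose that $0$ is an
isolated critical point of $f_{\ls}$, and a strict local minimizer of
$f_\lambda$ for all $\lambda$ in an open interval $\Lambda$ with endpoint
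$\ls$. Then for $\lambda\in\Lambda$ close to $\ls$ the function $f_\lambda$ has
\begin{description}
\item[(a)] a nonzero critical point, if $0$ is not a local minimizer of
$f_{\ls}$;
\item[(b)] two nonzero critical points, if $0$ is a local maximizer of
$f_{\ls}$.
\end{description}
These points tend to $0$ as $\lambda\to\ls$.
\end{proposition}

\begin{proof}
Normalize $f_\lambda(0)=0$, and write $f=f_{\ls}$ and $D_s=\{|z|<s\}$. Choose a
closed ball $K=\overline{D}_{2r}\subset O$ in which $0$ is the only critical
point of $f$. Since $f_\lambda\to f$ in $C^1(K)$, all critical points of
$f_\lambda$ in $K$ tend to $0$ as $\lambda\to\ls$. In case (b), take $K$ inside
an open set on which $f\le0$. Every zero of $f$ in $K$ is then critical, so
$f<0$ on $K\setminus\{0\}$. In particular (b) is a subcase of (a).

We can now choose, in this order, $\alpha>0$, $\rho\in(0,r)$ and $e\in D_\rho$
so that $g=f$ satisfies
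\begin{equation}\label{e:stable}
|\nabla g|>\alpha\ \text{ on } K\setminus D_r,\qquad
g<\alpha r\ \text{ on }\overline{D}_\rho,\qquad g(e)<0.
\end{equation}
By compactness these inequalities persist for $g=f_\lambda$ with
$\lambda\in\Lambda$ close to $\ls$. In case (b), so does $g<0$ on $\partial K$.
Fix such a $g$.

\smallskip\noindent{\bf Step 1}. \emph{Proof of} (a).
Take $\sigma\in(0,\rho)$ with $g>0$ on $\overline{D}_\sigma\setminus\{0\}$.
The sets
\[
V_0=\Big\{z\in D_\sigma\ \Big|\ g(z)<\min_{\partial D_\sigma}g\Big\},\qquad
V_1=\{z\in O\mid g(z)<0\}
\]
are open, disjoint and forward invariant under the local flow of $-\nabla g$
in $O$. Let $\Omega_i$ consist of the points of $D_\rho$ whose forward orbit
meets $V_i$. Then $\Omega_0\ni0$ and $\Omega_1\ni e$ are open and disjoint.
Since $D_\rho$ is connected, the set
\[
\Sigma=D_\rho\setminus(\Omega_0\cup\Omega_1)
\]
is nonempty.

Let $\gamma$ be the forward orbit of any $z\in\Sigma$. Along it,
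$0\le g<\alpha r$. Crossing the shell $K\setminus D_r$ would lower $g$ by
$\int|\nabla g(\gamma)|\,|\dot\gamma|\,dt\ge\alpha r$. Hence $\gamma$ stays in
$K$, exists for all $t\ge0$, and satisfies
$\int_0^\infty|\nabla g(\gamma)|^2\,dt\le g(z)$. It therefore accumulates at a
critical point $p(z)\in K$, and $g(p(z))\le g(z)$. Since $\gamma$ avoids the
neighborhood $V_0$ of $0$, we have $p(z)\ne0$.

\smallskip\noindent{\bf Step 2}. \emph{Proof of} (b).
Now $g$ is positive on $D_\sigma\setminus\{0\}$ and negative on $\partial K$.
If $n=1$, it has an interior maximum on each of $[-2r,0]$ and $[0,2r]$, and we
are done.

Let $n\ge2$. We may assume that $g$ has finitely many critical points in $K$.
Its maximum over $K$ is attained at a critical point $m\ne0$. The set $\Sigma$
is infinite, because a finite set cannot disconnect $D_\rho$. So some
$z\in\Sigma$ is not critical. Then $g(p(z))\le g(z)<g(m)$, and $p(z)$ and $m$
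are the two required points.
\end{proof}

We can now prove the main result.

\begin{theorem}[{Lu \cite[Theorem~4.2]{Lu3}}]\label{th:main}
Under Hypotheses~\ref{hyp:1}--\ref{hyp:3}, at least one of the following holds.
\begin{description}
\item[(i)] For $\lambda=\ls$, nonzero solutions of \eqref{e:main} accumulate
at $0$.
\item[(ii)] For each $\lambda\ne\ls$ close to $\ls$, equation \eqref{e:main}
has a solution $u_\lambda\ne0$, and $u_\lambda\to0$ as $\lambda\to\ls$.
\item[(iii)] For each $\lambda\ne\ls$ in some one-sided neighborhood of $\ls$,
equation \eqref{e:main} has two distinct nonzero solutions, and both tend to
$0$ as $\lambda\to\ls$.
\end{description}
In every case $(\ls,0)$ is a bifurcation point.
\end{theorem}

\begin{proof}
{\bf Step 1}. \emph{Reduction to $H^0$.}
With $c$, $M$ and $\delta$ from Lemma~\ref{lem:est}, set
\[
\tau=c/M^2,\qquad \kappa=(1-c^2/M^2)^{1/2}<1,\qquad
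O=\{z\in H^0\mid\|z\|<(1-\kappa)\delta\}.
\]
For $|\lambda-\ls|\le\delta$ and $z\in O$, define a map from the ball
$\{w\in W\mid\|w\|\le\delta\}$ to $W$ by
\[
\Phi_{\lambda,z}(w)=w-\tau JA_\lambda(z+w).
\]
By \eqref{e:est}, its G\^ateaux derivative in a direction $h\in W$ satisfies
\[
\|h-\tau JB_\lambda(z+w)h\|^2\le(1-2\tau c+\tau^2M^2)\|h\|^2=\kappa^2\|h\|^2.
\]
The mean value inequality, which needs only G\^ateaux derivatives, shows that
$\Phi_{\lambda,z}$ is $\kappa$-Lipschitz and that $A_\lambda$ is $M$-Lipschitz
on $\{\|u\|\le2\delta\}$. In particular
$\|\Phi_{\lambda,z}(0)\|\le\tau M\|z\|\le(1-\kappa)\delta$. So
$\Phi_{\lambda,z}$ maps the ball into itself and has a unique fixed point
$\psi_\lambda(z)$ there. We have $\psi_\lambda(0)=0$ and, with
$w=\psi_\lambda(z)$,
\[
(1-\kappa)\|\psi_{\lambda'}(z')-\psi_\lambda(z)\|
\le\|\Phi_{\lambda',z'}(w)-\Phi_{\lambda,z}(w)\|
\le\tau\|A_{\lambda'}(z'+w)-A_\lambda(z+w)\|.
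\]
Thus $\Gamma_\lambda(z)=z+\psi_\lambda(z)$ is continuous in $(\lambda,z)$, and
it is Lipschitz and injective in $z$. The fixed point equation says that
$A_\lambda(\Gamma_\lambda(z))\in H^0$.

Put $f_\lambda=\cL_\lambda\circ\Gamma_\lambda$. For $u=\Gamma_\lambda(z)$ and
$u'=\Gamma_\lambda(z')$ with $z'\to z$, we obtain
\[
f_\lambda(z')-f_\lambda(z)=(A_\lambda(u),u'-u)+o(\|u'-u\|)
=(A_\lambda(u),z'-z)+o(\|z'-z\|).
\]
Hence
\begin{equation}\label{e:grad}
\nabla f_\lambda(z)=A_\lambda(\Gamma_\lambda(z)).
\end{equation}
This gradient is continuous in $(\lambda,z)$ and Lipschitz in $z$.

\smallskip\noindent{\bf Step 2}. \emph{A minimum on one side and a maximum on
the other.}
Fix $\lambda\ne\ls$ close to $\ls$. By \eqref{e:est} and
Hypothesis~\ref{hyp:3}, Lemma~\ref{lem:index} applies to $S=S_\lambda$. The
form $q$ is positive definite if $\mu(S)=\mu(T)$, and negative definite if
$\mu(S)=\mu(T)+\nu(T)$.

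Let $u=\Gamma_\lambda(z)$. The vectors $z$, $\tilde z$ and $u$ agree modulo
$W$, while $A_\lambda(u)$ and $S\tilde z$ are orthogonal to $W$. So the mean
value theorem for $t\mapsto(A_\lambda(tu),\tilde z)$ gives $\theta\in(0,1)$
with
\[
(\nabla f_\lambda(z),z)=(A_\lambda(u),\tilde z)
=(u,B_\lambda(\theta u)\tilde z)
=q(z)+\big(u,[B_\lambda(\theta u)-S]\tilde z\big).
\]
As $z\to0$, the operators $B_\lambda(\theta u)-S$ tend to $0$ strongly, and
hence in norm on the finite-dimensional space $\{\tilde z\mid z\in H^0\}$.
Both $\|u\|$ and $\|\tilde z\|$ are at most a constant times $\|z\|$. Therefore
\[
(\nabla f_\lambda(z),z)=q(z)+o(\|z\|^2).
\]
Integrating along rays, we find that $0$ is a strict local minimizer of
$f_\lambda$ for $\lambda$ in an interval $\Lambda_{\min}$ adjoining $\ls$ on one
side, and a strict local maximizer for $\lambda$ in an interval
$\Lambda_{\max}$ adjoining it on the other.

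\smallskip\noindent{\bf Step 3}. \emph{The alternative.}
By \eqref{e:grad}, $\Gamma_\lambda$ takes distinct nonzero critical points of
$f_\lambda$ to distinct nonzero solutions of \eqref{e:main}. Also
$\Gamma_\lambda(z)\to0$ as $(\lambda,z)\to(\ls,0)$. Suppose that (i) fails.
Then $0$ is an isolated critical point of $f_{\ls}$, and
Proposition~\ref{prop:finite} applies to $f_\lambda$ on $\Lambda_{\min}$ and to
$-f_\lambda$ on $\Lambda_{\max}$.

If $0$ is a local maximizer of $f_{\ls}$, part (b) gives (iii) on
$\Lambda_{\min}$. If it is a local minimizer, part (b) gives (iii) on
$\Lambda_{\max}$. If it is neither, part (a) applies on both sides and
gives (ii).
\end{proof}

\begin{remark}
The proof also yields two refinements found in
\cite[Theorems~1.1, 1.2]{Lu4}. Step~3 reads off which alternative occurs, and
on which side, from the type of the critical point $0$ of $f_{\ls}$. When $0$
is an isolated critical point and a local extremum of $f_{\ls}$, and
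$\nu(T)\ge2$, Step~2 of Proposition~\ref{prop:finite} gives either infinitely
many small solutions or two nonzero ones with different values of
$\cL_\lambda$.
\end{remark}

\section{Bifurcations for potential operators on Banach spaces}
\label{sec:banach}

Lu also proves the alternative when the gradient is of class $C^1$ on a smaller
Banach space \cite[Theorems~4.6 and 6.1]{Lu3}, using two further splitting
theorems. These too can be avoided.

Let $X$ be a Banach space, densely and continuously embedded in $H$, and let
$V$ be an open neighborhood of $0$ in $X$. In this section
$\cL_\lambda\in C^1(V,\R)$ is any family, defined for $\lambda$ near $\ls$,
such that $D\cL_\lambda(x)[h]=(A_\lambda(x),h)$ with $A_\lambda\in C^1(V,X)$
and $A_\lambda(0)=0$. We suppose that $DA_\lambda(0)$ is the restriction of an
operator $S_\lambda\in\Ls$, and again put $T=S_{\ls}$.

\begin{theorem}\label{th:banach}
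Assume Hypothesis~\ref{hyp:3} and the following conditions.
\begin{description}
\item[(a)] $A_\lambda(x)$ and $DA_\lambda(x)$ are continuous in $(\lambda,x)$,
in the norm and the operator norm of $X$, and $S_\lambda\in\Ls$ is norm
continuous in $\lambda$.
\item[(b)] $T$ is Fredholm, $\mu(T)<\infty$, and $Th\in X$ implies $h\in X$.
\end{description}
Then the conclusion of Theorem~\ref{th:main} holds for the equation
$A_\lambda(x)=0$, in the topology of $X$.
\end{theorem}

\begin{proof}
By (b), $X=H^0\oplus Y$, where $Y=X\cap W$ is closed in $X$, and $T$ is an
isomorphism of $Y$. Apply the implicit function theorem to the $Y$-component of
$A_\lambda$. For $(\lambda,z)$ near $(\ls,0)$ in $\R\times H^0$ it gives
$\Gamma_\lambda(z)\in z+Y$, continuous in $(\lambda,z)$ and $C^1$ in $z$, with
$\Gamma_\lambda(0)=0$ and $A_\lambda(\Gamma_\lambda(z))\in H^0$. By the chain
rule $f_\lambda=\cL_\lambda\circ\Gamma_\lambda$ satisfies \eqref{e:grad}, so it
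is $C^2$.

Since $T$ is Fredholm, $JT=|T|$ is coercive on $W$, and so is $JS_\lambda$ for
$\lambda$ near $\ls$. Thus Lemma~\ref{lem:index} applies to $S_\lambda$ for such
$\lambda\ne\ls$. Differentiating $A_\lambda(\Gamma_\lambda(z))\in H^0$ at $0$
gives $D\Gamma_\lambda(0)z=\tilde z$. Hence
$(f_\lambda''(0)z,z)=(S_\lambda\tilde z,z)=q(z)$, which is positive definite on
one side of $\ls$ and negative definite on the other. Step~3 of the proof of
Theorem~\ref{th:main} now applies unchanged.
\end{proof}

\begin{remark}
Theorems~4.6 and 6.1 of \cite{Lu3} assume that the data depend continuously on
$\lambda$, without naming a topology. If this is read as (a), both follow from
Theorem~\ref{th:banach}.

In the first of them, $T$ is positive definite plus compact and the implication
in (b) is assumed, so (b) holds.

In the second, $\mu(T)$ and $\nu(T)$ are finite, $H^0\subset X$, and $0$ is
isolated in the spectrum of $T|_X$. To verify (b), take the Riesz decomposition
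$X=X_0\oplus X_1$, where $T$ has spectral radius $0$ on $X_0$ and is invertible
on $X_1$. We use an argument of Krein and Lax (see \cite{Lax}). Let $R$ be a
bounded operator on $X_j$ that is symmetric for $(\cdot,\cdot)$, and let
$x\in X_j$ with $\|x\|=1$. Repeated use of the Cauchy--Schwarz inequality gives
$\|Rx\|^{2^k}\le\|R^{2^k}x\|\le C\|R^{2^k}x\|_X$. So $\|Rx\|$ is at most the
spectral radius of $R$.

Taking $R=T|_{X_0}$ gives $X_0=H^0$. Then $X_1=TX_1$ equals $X\cap W$ and is
dense in $W$. Taking $R=(T|_{X_1})^{-1}$ shows that $T$ is bounded below on
$W$, hence Fredholm. Finally, if $Th\in X$, then $Th\in X\cap W=TX_1$, so
$h\in H^0+X_1=X$.
\end{remark}

\end{document}
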